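\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\V}{\mathcal{V}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\SC}{\mathsf{SC}}
\newcommand{\pref}{\succcurlyeq}
\newcommand{\opt}{c^*}
\newcommand{\pred}{\hat{c}}
\newcommand{\topc}{\mathtt{top}}
\newcommand{\plu}{\mathtt{plu}}
\newcommand{\LA}{\mathrm{LA}_\delta}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof of the Distortion Bound for the $(p,q)$-Veto Core}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In metric voting, an algorithm sees how the voters rank the candidates and tries to elect a candidate whose total distance from the voters is small. Berger, Feldman, Gkatzelis and Tan proved that every member of the $(p,q)$-veto core has distortion at most $1+2\lambda/\mu$, where $\lambda$ measures how far the voter weights $p$ are from uniform and $\mu$ measures how well the candidate weights $q$ cover the plurality scores. They used this theorem to find the best trade-off between consistency and robustness for deterministic algorithms with predictions.

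We prove their theorem, for all $p$ and $q$, by averaging one inequality over the matching that defines the core. The proof needs no auxiliary graph, no second matching, and no reduction to uniform $p$. The same inequality gives their learning-augmented guarantees, and it improves their robustness bound for $\alpha$-decisive voters.
\end{abstract}

\section{Introduction}

The metric distortion problem places voters and candidates in a metric space that the algorithm cannot see. Each voter reports a ranking of the candidates by distance, and the algorithm must choose a winner from these rankings. The social cost of a candidate is the sum of its distances from the voters. The \emph{distortion} of the algorithm is the largest possible ratio between the social cost of its winner and the minimum social cost.

The best distortion of a deterministic algorithm is $3$~\cite{ABEPS18,GHS20}. It is attained by any member of the $(p,q)$-\emph{veto core} when the voter weights $p$ are uniform and the candidate weights $q$ are proportional to the plurality scores. Kizilkaya and Kempe~\cite{KK23} asked what can be guaranteed for other weights, and Berger, Feldman, Gkatzelis and Tan~\cite{BFGT24} gave a bound for every $p$ and $q$. The purpose of this paper is to give a short, self-contained proof of that bound.

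\paragraph{Learning-augmented framework.}
One reason to change the weights is to take advice. If a candidate is predicted to be optimal, the algorithm can give that candidate extra weight. It is then judged by two numbers: its distortion when the prediction is right, called \emph{consistency}, and its distortion under any prediction, called \emph{robustness}. Berger et al.\ showed that this use of the veto core attains the best possible pairs of values.

\subsection{Our Results}

The main theorem of~\cite{BFGT24} is the following, where $\plu(c)$ counts the voters whose first choice is $c$. We prove it as Theorem~\ref{thm:main}.

\medskip
\noindent\textbf{Theorem~\cite{BFGT24}:} For all weight vectors $p$ and $q$, every member of the $(p,q)$-veto core has distortion at most
\[
1+\frac{2\max_v p(v)}{\min_c q(c)/\plu(c)}.
\]

The original proof first treats uniform $p$. It builds a graph on pairs of voters with one extra vertex, transfers the fractional matching to this graph, and proves two inequalities along its edges. From these it bounds the distance between the winner $a$ and the optimum $\opt$ in terms of the optimal cost, and then it bounds the cost of $a$. A separate reduction, which constructs new candidate weights and another matching, handles general $p$.

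Two choices let us omit these constructions. First, we average a \emph{nonnegative} quantity, the slack in the triangle inequality $d(v,a)\le d(v,\opt)+d(\opt,a)$. Nonnegativity allows us to round $p$ up to a multiple of the uniform vector and $q$ down to a multiple of the plurality vector. Second, we do not bound $d(a,\opt)$ in terms of the optimal cost. We bound it by the sum of the average costs of $a$ and $\opt$, and solve for the cost of $a$. The resulting constant is exactly the one in the theorem.

For completeness we also prove the second theorem of~\cite{BFGT24}, on the algorithms $\LA$ of Definition~\ref{def:la}. Its upper bounds follow from our inequality, and its lower bound uses the example from that paper.

\medskip
\noindent\textbf{Theorem~\cite{BFGT24}:} Let $0\le\delta<1$. The algorithms $\LA$ have consistency at most $\frac{3-\delta}{1+\delta}$ and robustness at most $\frac{3+\delta}{1-\delta}$. No deterministic algorithm with this consistency has smaller robustness, even with two candidates on a line.

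\paragraph{Prediction error and decisive voters.}
The argument also gives the error-dependent bounds of~\cite{BFGT24}. For $\alpha$-decisive voters it gives robustness $\alpha+2\frac{1+\delta}{1-\delta}$, which is smaller than their bound whenever $\alpha<1$ and $\delta>0$ (Section~\ref{sec:refined}).

\subsection{Related Work}

\paragraph{The veto core.}
Moulin~\cite{Mou81} introduced the proportional veto core. Its weighted version is due to Kizilkaya and Kempe~\cite{KK23}, who identified it with the set of candidates admitting the fractional matchings of Gkatzelis, Halpern and Shah~\cite{GHS20}. Later work bounds the distortion for uniform $p$ and particular $q$. Kizilkaya and Kempe~\cite{KK25} settle $k$-approval weights, drawing on the results of~\cite{BFGT24}. Rossi~\cite{Ros26} obtains the bound $1+2\|\mathbf{s}\|_1$ for the weights induced by a scoring vector $\mathbf{s}$; only the statement of that bound, and not its proof, was available to us. We know of no earlier proof for general $p$ and $q$ other than the one in~\cite{BFGT24}.

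\paragraph{Origins of the ingredients.}
Summing $d(v,a)\le d(v,\opt)+d(\opt,c)$ over a matching is the standard proof of distortion $3$~\cite{MW19,GHS20,KK22}. The fact that each voter may use the best such $c$, including $c=a$, underlies the biased metrics of Charikar and Ramakrishnan~\cite{CR22}. Comparing $q$ with a multiple of the plurality vector and charging the remainder to $d(a,\opt)$ is the idea of Berger et al.~\cite{BFGT24}. The bound on $d(a,\opt)$ by two average costs is folklore. Anagnostides, Fotakis and Patsilinakos~\cite{AFP22} and Seddighin and Seddighin~\cite{SS26} study the related situation of a nearly perfect matching, where the distortion is close to $3$. Our contribution is the way these ingredients are combined.

\paragraph{Predictions and decisiveness.}
The consistency and robustness criteria go back to Lykouris and Vassilvitskii~\cite{LV18}. Decisive voters were introduced by Anshelevich and Postl~\cite{AP17}.

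\section{Model and Preliminaries}

A set $\V$ of $n$ voters and a finite set $\C$ of candidates lie in a metric space with distance $d$; several of them may share a location. The \emph{social cost} of $c\in\C$ is $\SC(c)=\sum_{v\in\V}d(v,c)$, and $\opt$ denotes a candidate of minimum social cost.

\paragraph{Preference profile.}
A profile $\sigma$ lists a ranking of $\C$ for each voter. We write $a\pref_v c$ if $a=c$ or $v$ ranks $a$ above $c$. The metric is \emph{aligned} with $\sigma$ if $a\pref_v c$ implies $d(v,a)\le d(v,c)$. The first choice of $v$ is $\topc(v)$, and $\plu(c)=|\{v:\topc(v)=c\}|$.

\paragraph{Metric distortion.}
A candidate $a$ has distortion at most $\rho$ on $\sigma$ if $\SC(a)\le\rho\,\SC(\opt)$ for every aligned metric. An algorithm has distortion at most $\rho$ if its output does on every profile.

\paragraph{Generalized veto core.}
Let $p$ and $q$ be probability vectors on $\V$ and $\C$. They may depend on $\sigma$.

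\begin{definition}[$(p,q)$-veto core~\cite{GHS20,KK23}]
A candidate $a$ belongs to the $(p,q)$-veto core if there is a \emph{fractional matching} $w:\V\times\C\to\mathbb{R}_{\ge0}$ such that
\[
\sum_{c}w(v,c)=p(v)\ \text{ for all } v,\qquad
\sum_{v}w(v,c)=q(c)\ \text{ for all } c,\qquad
w(v,c)>0\ \Rightarrow\ a\pref_v c.
\]
\end{definition}

As in~\cite{BFGT24}, set $\lambda=n\max_v p(v)$ and $\mu=n\min_c q(c)/\plu(c)$, where the minimum ignores candidates with $\plu(c)=0$. Thus
\begin{equation}\label{eq:weights}
n\,p(v)\le\lambda\ \text{ for all } v,\qquad n\,q(c)\ge\mu\,\plu(c)\ \text{ for all } c.
\end{equation}
Summing these inequalities shows that $\mu\le1\le\lambda$. We assume $\mu>0$, since otherwise the bound to be proved is infinite.

\section{Distortion Bounds for the $(p,q)$-Veto Core}

\subsection{The Upper Bound for General $p$ and $q$}

\begin{theorem}\label{thm:main}
Every candidate $a$ in the $(p,q)$-veto core has distortion at most $1+2\lambda/\mu$.
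\end{theorem}

Fix an aligned metric and a fractional matching $w$ for $a$, and put
\[
D=d(a,\opt),\qquad f(c)=\max\{0,\;D-d(c,\opt)\}.
\]
A voter $v$ can always reach $a$ through $\opt$, at cost $d(v,\opt)+D$. If $a\pref_v c$, her true distance from $a$ is smaller than this by at least $f(c)$. The lemma adds up these savings.

\begin{lemma}\label{lem:slack}
$\displaystyle n\sum_c q(c)f(c)\le\lambda\bigl(nD+\SC(\opt)-\SC(a)\bigr)$.
\end{lemma}

\begin{proof}
Let $s(v)=D+d(v,\opt)-d(v,a)$, which is nonnegative by the triangle inequality. If $w(v,c)>0$, then $d(v,a)\le d(v,c)\le d(v,\opt)+d(c,\opt)$, so $s(v)\ge D-d(c,\opt)$ and hence $s(v)\ge f(c)$. Therefore, using~\eqref{eq:weights} and $s\ge0$ in the last step,
\[
\sum_c q(c)f(c)=\sum_{v,c}w(v,c)f(c)\le\sum_{v,c}w(v,c)s(v)=\sum_v p(v)s(v)\le\frac{\lambda}{n}\sum_v s(v).
\]
The last sum equals $nD+\SC(\opt)-\SC(a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
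Every voter $v$ satisfies
\begin{equation}\label{eq:top}
d(\topc(v),\opt)\le d(v,\topc(v))+d(v,\opt)\le 2\,d(v,\opt).
\end{equation}
By~\eqref{eq:weights}, $f\ge0$ and~\eqref{eq:top},
\[
n\sum_c q(c)f(c)\ge\mu\sum_v f(\topc(v))\ge\mu\bigl(nD-2\,\SC(\opt)\bigr).
\]
Together with Lemma~\ref{lem:slack}, this gives
\begin{equation}\label{eq:key}
\lambda\,\SC(a)\le(\lambda+2\mu)\,\SC(\opt)+(\lambda-\mu)\,nD.
\end{equation}
Summing $D\le d(v,a)+d(v,\opt)$ over the voters gives $nD\le\SC(a)+\SC(\opt)$. As $\lambda\ge\mu$, we may substitute this in~\eqref{eq:key}, and we obtain $\mu\,\SC(a)\le(\mu+2\lambda)\,\SC(\opt)$.
\end{proof}

This completes the proof of the main theorem. The rest of the paper treats its tightness and its consequences.

\subsection{A Matching Lower Bound}\label{sec:lower}

Both lower bounds in this paper use the two-candidate example of~\cite{BFGT24}. For positive integers $k$ and $\ell$, let $\sigma_{k,\ell}$ be the profile in which $k$ voters prefer $a$ and $\ell$ voters prefer $b$. Put $a$ at $0$ and $b$ at $2$ on the real line. The following metrics are both aligned with $\sigma_{k,\ell}$.
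\begin{itemize}
\item In $d_b$, the supporters of $a$ are at $1$ and those of $b$ are at $2$. Then $\SC(a)/\SC(b)=1+2\ell/k$.
\item In $d_a$, the supporters of $a$ are at $0$ and those of $b$ are at $1$. Then $\SC(b)/\SC(a)=1+2k/\ell$.
\end{itemize}

\begin{proposition}[\cite{BFGT24}]
Let $0<\mu\le1\le\lambda$ with $\lambda/\mu$ rational. There are a profile and weights with parameters $\lambda$ and $\mu$ for which a member of the veto core has distortion $1+2\lambda/\mu$.
\end{proposition}

\begin{proof}
Take $\sigma_{k,\ell}$ with $k\lambda=\ell\mu$, and let $n=k+\ell$. Set $q(b)=\ell\mu/n$ and $q(a)=1-q(b)\ge k/n$. Give each supporter of $a$ weight $\lambda/n$, for a total of $q(b)$. Give each supporter of $b$ weight $q(a)/\ell$, which is at most $1/n$ because $q(b)=k\lambda/n\ge k/n$. These weights have parameters $\lambda$ and $\mu$. Matching the supporters of $a$ to $b$, and the supporters of $b$ to $a$, shows that $a$ is in the core. Under $d_b$ its cost ratio is $1+2\ell/k=1+2\lambda/\mu$.
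\end{proof}

\section{Distortion with Predictions}

An algorithm now receives a prediction along with the profile. The prediction is either a metric or a candidate $\pred$, and it is correct if it is the true metric or an optimal candidate, respectively. The algorithm is $\gamma$-\emph{consistent} if its output costs at most $\gamma\,\SC(\opt)$ whenever the prediction is correct. It is $\beta$-\emph{robust} if its output always costs at most $\beta\,\SC(\opt)$. Fix $\delta\in[0,1)$ and write
\[
\theta=\frac{1-\delta}{1+\delta}\in(0,1],\qquad\text{so that}\qquad
1+2\theta=\frac{3-\delta}{1+\delta},\qquad 1+\frac{2}{\theta}=\frac{3+\delta}{1-\delta}.
\]

\subsection{The Impossibility Result}

\begin{theorem}[\cite{BFGT24}]
With either kind of prediction, no deterministic algorithm is both $(1+2\theta)$-consistent and $\beta$-robust for some $\beta<1+2/\theta$. This holds already for two candidates on a line.
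\end{theorem}

\begin{proof}
Choose a fraction $\ell/k>\theta$ so close to $\theta$ that $1+2k/\ell>\beta$. Give the algorithm the profile $\sigma_{k,\ell}$ and the prediction $d_b$, or the prediction $\pred=b$. If the true metric is $d_b$, the prediction is correct and $a$ has cost ratio $1+2\ell/k>1+2\theta$. Consistency thus forces the output $b$. If the true metric is $d_a$, the input is the same and $b$ has cost ratio $1+2k/\ell>\beta$.
\end{proof}

Both inequalities are strict, so the voters at $1$ can be moved slightly toward their favorite if ties are not allowed.

\subsection{Algorithms with a Predicted Optimal Candidate}\label{sec:la}

\begin{definition}[$\LA$~\cite{BFGT24}]\label{def:la}
Given $\sigma$ and $\pred$, an $\LA$ algorithm returns any member of the $(p,\hat q)$-veto core, where $p$ is uniform and
\[
\hat q(c)=\theta\,\frac{\plu(c)}{n}+(1-\theta)\,\mathbf{1}[c=\pred].
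\]
\end{definition}

Such a member exists because the veto core is never empty~\cite{GHS20}. Appendix~\ref{app:nonempty} recalls a short proof.

\begin{theorem}[\cite{BFGT24}]\label{thm:la}
Every $\LA$ algorithm is $(1+2\theta)$-consistent and $(1+2/\theta)$-robust.
\end{theorem}

\begin{proof}
Here $\lambda=1$ and $\mu\ge\theta$, so robustness follows from Theorem~\ref{thm:main}. For consistency, let $a$ be the output and use $f(c)\ge D-d(c,\opt)$ in Lemma~\ref{lem:slack}. The terms $nD$ cancel, leaving
\begin{equation}\label{eq:error}
\SC(a)-\SC(\opt)\le n\sum_c\hat q(c)\,d(c,\opt)=\theta\sum_v d(\topc(v),\opt)+(1-\theta)\,n\,d(\pred,\opt).
\end{equation}
If $\pred$ is optimal, take $\opt=\pred$. By~\eqref{eq:top}, the right side is then at most $2\theta\,\SC(\opt)$.
\end{proof}

\subsection{Bounds for Inaccurate Predictions and Decisive Voters}\label{sec:refined}

When $\SC(\opt)>0$, the \emph{error} of the prediction is $\eta=n\,d(\pred,\opt)/\SC(\opt)$. For $\alpha\in[0,1]$, an instance is $\alpha$-\emph{decisive} if $d(v,\topc(v))\le\alpha\,d(v,c)$ for all $v$ and all $c\ne\topc(v)$. Every instance is $1$-decisive.

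\begin{proposition}
On an $\alpha$-decisive instance, every member of the $(p,q)$-veto core costs at most $(\alpha+2\lambda/\mu)\,\SC(\opt)$. The output of $\LA$ under a prediction of error $\eta$ costs at most
\[
\min\left\{\frac{2+\alpha-\alpha\delta+2\delta\eta}{1+\delta},\ \ \alpha+2\,\frac{1+\delta}{1-\delta}\right\}\cdot\SC(\opt).
\]
\end{proposition}

\begin{proof}
Inequality~\eqref{eq:top} improves to $d(\topc(v),\opt)\le(1+\alpha)\,d(v,\opt)$. This is trivial if $\topc(v)=\opt$, and follows from decisiveness otherwise. So $2\mu$ becomes $(1+\alpha)\mu$ in~\eqref{eq:key}, and the same substitution gives $\mu\,\SC(a)\le(\alpha\mu+2\lambda)\,\SC(\opt)$. For $\LA$ this yields the ratio $\alpha+2/\theta$, which is the second term of the minimum. Inequality~\eqref{eq:error} yields the ratio $1+(1+\alpha)\theta+(1-\theta)\eta$, which is the first term.
\end{proof}

The first term agrees with~\cite{BFGT24}. In place of the second, that paper has $\frac{2+\alpha-\alpha\delta}{1+\delta}+\frac{8\delta}{1-\delta^2}$, which is larger by $\frac{2\delta(1-\alpha)}{1+\delta}$. For example, with $\alpha=0$ and consistency $3/2$, the robustness bound drops from $9/2$ to $4$.

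\section{Conclusion and Future Work}

The distortion bound for the $(p,q)$-veto core follows from one average over the defining matching and one further use of the triangle inequality. The same average gives the optimal guarantees with predictions. For $\alpha<1$ we have proved only upper bounds, and it would be interesting to know whether $\LA$ gives the best trade-off for decisive voters as well.

\appendix
\section{Deferred Proof from Section~\ref{sec:la}}\label{app:nonempty}

The following fact is needed only to ensure that $\LA$ has an output. The proof is the fractional veto procedure of Kizilkaya and Kempe~\cite{KK22}.

\begin{lemma}[\cite{GHS20}]
For every profile and all $p$ and $q$, the $(p,q)$-veto core is nonempty.
\end{lemma}

\begin{proof}
Start with $w=0$ and with residual weights $p$ on the voters and $q$ on the candidates. The two residual totals will remain equal. While they are positive, pick a voter $v$ with positive residual, and let $c$ be her lowest-ranked candidate among those with positive residual. Add the smaller of their two residuals to $w(v,c)$ and subtract it from both. Each step brings a residual to zero, so the process ends, and $w$ then has marginals $p$ and $q$. The candidate $a$ used in the last step had positive residual at the start of every step. Hence $a\pref_v c$ whenever $w(v,c)>0$.
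\end{proof}

\end{document}
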